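\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\Qbar}{\bar{\Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}

\keywords{D-finite power series, heights, hypergeometric sequences, zero estimates}
\subjclass[2020]{Primary: 11G50, 11B37. Secondary: 11J25, 13F25}

\begin{document}
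\title[D-finiteness and height at every index]{D-finiteness and height: effective lower bounds at every index for first order recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sum a_nz^n\in\Qbar[[z]]$ be a D-finite series whose coefficients satisfy a first order recurrence $a_{n+1}=R(n)a_n$. We determine the order of magnitude of the Weil height $h(a_n)$ at \emph{every} large index, with effective constants: it is $1$, $\log n$, $n$ or $n\log n$, according to an explicit rule. We need one Galois-theoretic condition, which holds whenever the numerator or the denominator of $R$ is irreducible over $\Q$. Under the same condition, the membership problem for hypergeometric sequences is decidable, with parameters of arbitrary degree.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The arithmetic complexity of a sequence $(a_n)$ of algebraic numbers is measured by the absolute logarithmic Weil height $h(a_n)$ (see \S\ref{sec:height}). When the sequence is given by a recurrence, upper bounds for $h(a_n)$ are easy to obtain. A lower bound asserts that there is no massive cancellation between numerator and denominator, and this lies much deeper.

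For a D-finite series $\sum a_nz^n$ over a number field $K$, Bell, Nguyen, and Zannier \cite{BNZ20} proved that $h(a_n)=o(\log n)$ forces the series to be rational. In \cite{BNZ23} they showed that a non-rational series satisfies $h(a_n)>[K:\Q]^{-1}\log n+O(1)$ on a set of positive upper density, and they asked whether $1$, $\log n$, $n$, and $n\log n$ are the only possible orders of growth \cite[Question~4.3]{BNZ23}. A bound on a set of positive density says nothing about an individual coefficient. To solve an equation such as $a_n=t$, one needs an effective bound that holds at every index.

This is already difficult for recurrences of order one, whose solutions are called \emph{hypergeometric sequences}. Deciding whether such a sequence takes a given value is known as the \emph{membership problem}. For sequences over $\Q$, it was solved by Nosan, Pouly, Shirmohammadi, and Worrell \cite{NPSW22} when the two polynomial coefficients of the recurrence have rational roots. Kenison, Nosan, Shirmohammadi, and Worrell \cite{KNSW23} solved it when these polynomials have different splitting fields, and when they are monic and split over a quadratic field. Further cases follow from Schanuel's conjecture \cite{Ken24}. The closest work to ours is \cite{KKLSSW25}, where $h(a_n)\gg n$ is proved for certain sequences with quadratic or cyclotomic parameters. The proofs there use either a diverging $p$-adic valuation or the equidistribution of roots of quadratic congruences to prime moduli \cite{DFI95,Tot00}. None of these results applies to
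\begin{equation}\label{eq:example}
a_n=\prod_{k=1}^n\frac{k^3+2}{k^3+4}.
\end{equation}
This sequence converges, and the two cubics have equally many roots modulo each prime $p>3$. The main contribution to its height has to come from primes larger than $n$, about which little is known. We shall prove that $h(a_n)\asymp n\log n$ without locating any of these primes.

We now fix the terminology. Let $a_0\in\Qbar^*$ and $a_{n+1}=R(n)a_n$, where $R\in\Qbar(x)$ has no zero or pole in $\N_0$. Write $(\alpha)_n=\alpha(\alpha+1)\cdots(\alpha+n-1)$. By factoring $R$ and grouping the zeros and poles that are congruent modulo $\Z$, we obtain
\begin{equation}\label{eq:normal}
a_n=Q(n)\,\zeta^n\prod_{i=1}^s(\alpha_i)_n^{c_i}.
\end{equation}
Here $Q\in\Qbar(x)$, $\zeta\in\Qbar^*$, the $c_i$ are nonzero integers, and the \emph{parameters} $\alpha_i\in\Qbar$ are distinct modulo $\Z$. We take the rational parameters in $(0,1]$. For $\tau\in\Gal(\Qbar/\Q)$ put
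$$\chi(\tau)=\sum_{i:\ \tau\alpha_i=\alpha_i}c_i.$$
We call the sequence \emph{exceptional} if \emph{every} $\tau$ both fixes an irrational parameter and satisfies $\chi(\tau)=0$. The notation $A\asymp B$ means $A\ll B\ll A$.

\begin{theorem}\label{thm:main}
Let $(a_n)$ be a hypergeometric sequence as in \eqref{eq:normal} which is not exceptional. The following hold for all sufficiently large $n$.
\begin{itemize}
\item[(a)] If $s=0$ and $\zeta$ is a root of unity, then $h(a_n)=(\deg Q)\log n+O(1)$.
\item[(b)] If all the parameters are rational, $\sum c_i=0$, and we are not in case \emph{(a)}, then $h(a_n)\asymp n$.
\item[(c)] If some parameter is irrational or $\sum c_i\neq0$, then $h(a_n)\asymp n\log n$.
\end{itemize}
The implied constants and the threshold for $n$ are effectively computable.
\end{theorem}

\begin{remark}\label{rem:exceptional}
Exceptional sequences are very special. For such a sequence every $\tau$ fixes both a zero and a pole of $R$. So if $R\in\Q(x)$, its numerator and its denominator must each have a root modulo all but finitely many primes. There are also at least three irrational parameters, as no group is a union of two proper subgroups. Since $\chi(1)=0$, the numerator and the denominator then have degree at least two. By Jordan's theorem, the Galois group of an irreducible polynomial of such a degree has an element fixing no root. Hence \emph{Theorem~\ref{thm:main} applies whenever the numerator or the denominator of $R$ is an irreducible polynomial over $\Q$}.
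\end{remark}

\begin{corollary}\label{cor:main}
\begin{itemize}
\item[(a)] There is an algorithm which, given a non-exceptional hypergeometric sequence $(a_n)$ and $t\in\Qbar$, decides whether $a_n=t$ for some $n$.
\item[(b)] Let $f,g\in\Z[x]$ have the same degree, at least two, and no roots in $\N$. Suppose that $f$ is irreducible and that $g$ is not a constant multiple of $f(x+j)$ for any $j\in\Z$. Then there are effective $\kappa>0$ and $n_0$ such that, for all $n\geq n_0$, the reduced numerator and denominator of
$$\frac{f(1)f(2)\cdots f(n)}{g(1)g(2)\cdots g(n)}$$
both exceed $n^{\kappa n}$ in absolute value.
\end{itemize}
\end{corollary}

The cases of Theorem~\ref{thm:main} in which the parameters are rational, or in which $\chi\neq0$, follow from valuation arguments of the kind used in \cite{NPSW22,KNSW23,KKLSSW25}. The remaining case, which contains \eqref{eq:example}, comes from the following result. It is uniform in the exponents.

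\begin{theorem}\label{thm:uniform}
Let $\alpha_1,\ldots,\alpha_r\in\Qbar$ be distinct modulo $\Z$, and suppose that some $\sigma\in\Gal(\Qbar/\Q)$ fixes none of them. There are effective $\kappa>0$ and $n_0$, depending only on the $\alpha_i$, such that
$$h\bigl(n!^{c_0}(\alpha_1)_n^{c_1}\cdots(\alpha_r)_n^{c_r}\bigr)\geq\kappa\,\max_{0\leq i\leq r}|c_i|\cdot n\log n$$
for all $n\geq n_0$ and all $c_0,\ldots,c_r\in\Z$. In particular, $n!,(\alpha_1)_n,\ldots,(\alpha_r)_n$ are multiplicatively independent for every $n\geq n_0$.
\end{theorem}

For the proof we regard the parameters as variables. Translating them by integers of size $\epsilon n$ changes the height by only $O(\epsilon n\log n)$, so one index of small height yields a whole box of points of small height. We then construct an auxiliary polynomial whose values on this box are unusually small at the primes between $n^{2/3}$ and $n$ with Frobenius element $\sigma$. The linear conditions that achieve this are \emph{independent of the prime}. They therefore cost only $e^{O(n)}$, while the gain is a power of $n!$. A zero estimate shows that a polynomial of such small height cannot vanish on the whole box, and the product formula gives the result.

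Several of the tools are classical. Auxiliary polynomials in the binomial basis go back to Fel'dman and also appear in \cite{BNZ23}. The zero estimate combines the translation argument of Masser--W\"ustholz \cite{MW81} and Philippon \cite{Phi86} with a count of heights as in Faltings' product theorem \cite{Fal91}. The use of the Artin--Hasse exponential is in the spirit of Dwork \cite{DGS94}.

The paper is organized as follows. In \S\ref{sec:prelim} we prove the zero estimate and the $p$-adic estimate. In \S\ref{sec:proof} we combine them into a general height inequality (Theorem~\ref{thm:key}) and deduce the results above. In \S\ref{sec:conclude} we give an additive analogue and describe what we have not settled, namely exceptional sequences and general recurrences of higher order.

\section{Preliminary results}\label{sec:prelim}

Throughout, $K$ is a finite Galois extension of $\Q$ and $N$ is a large integer. All implied constants, and all thresholds for $N$, are effectively computable in terms of the data that have been fixed.

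\subsection{Heights}\label{sec:height}
For a place $v$ of $K$, let $|\cdot|_v$ extend the usual or the $p$-adic absolute value of $\Q$, and put $\omega_v=[K_v:\Q_v]/[K:\Q]$. The product formula reads $\sum_v\omega_v\log|a|_v=0$ for $a\in K^*$. We put
$$h([u_0:\cdots:u_m])=\sum_v\omega_v\log\max_j|u_j|_v,\qquad h(a)=h([1:a]).$$
We use the standard inequalities for heights of sums and products \cite[Chapter~1]{BG06}. For any set $S$ of places and any $a\in K^*$,
\begin{equation}\label{eq:liouville}
\Bigl|\sum_{v\in S}\omega_v\log|a|_v\Bigr|\leq h(a).
\end{equation}

For $\tau\in\Gal(K/\Q)$, let $S_\tau(N)$ be the set of places with Frobenius element $\tau$ that lie above an unramified prime $p$ with $N^{2/3}<p\leq N$. For such a place, $p$ is a uniformizer, and we normalize $\ord_v(p)=1$. Put $\theta=1/(3[K:\Q])$. The effective Chebotarev theorem \cite{LO77} and partial summation give
\begin{equation}\label{eq:chebotarev}
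\sum_{v\in S_\tau(N)}\omega_v\frac{\log p}{p}=\theta\log N+O(1),\qquad\sum_{v\in S_\tau(N)}\omega_v\log p=O(N).
\end{equation}

\begin{lemma}\label{lem:valuation}
Fix $\alpha\in K\setminus\Z_{\leq0}$. Let $N$ be large and $v\in S_\tau(N)$.
\begin{itemize}
\item[(a)] If $\tau\alpha\neq\alpha$, then $|\alpha+k|_v=1$ for all $k\in\Z$.
\item[(b)] If $\tau\alpha=\alpha$, then $\ord_v(\alpha)_N=N/p+O(1)$.
\end{itemize}
\end{lemma}
\begin{proof}
In (a), $(\alpha+k)^p-(\alpha+k)$ is congruent modulo $v$ to $\tau\alpha-\alpha$, which is a unit since $p$ is large. In (b) we have $\alpha\in\Z_p$, so $p$ divides $N/p+O(1)$ of the factors $\alpha+k$ with $0\leq k<N$. As $p^2>N$, at most one of them is divisible by $p^2$. Its valuation is $O(1)$ by \eqref{eq:liouville}, because its height is $O(\log N)$.
\end{proof}

\subsection{Integer-valued polynomials}
Let $x=(x_1,\ldots,x_d)$. For $\nu\in\N_0^d$ put $|\nu|=\sum\nu_j$ and $\binom{x}{\nu}=\prod_j\binom{x_j}{\nu_j}$. We call
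$$F=\sum_\nu f_\nu\binom{x}{\nu}\in K[x]$$
\emph{integer-valued} if all the $f_\nu$ lie in $\cO_K$. Its \emph{size} is the least $T\geq0$ such that $\deg F\leq T$ and all conjugates of the $f_\nu$ have modulus at most $e^T$.

\begin{lemma}\label{lem:size}
Let $T\in\N$ and $H\geq1$.
\begin{itemize}
\item[(a)] Suppose that $\deg F\leq T$ and that the values of $F$ on $\{0,\ldots,T\}^d$ are algebraic integers with all conjugates of modulus at most $H$. Then $F$ is integer-valued of size at most $T+\log H$.
\item[(b)] If $F$ and $G$ are integer-valued of size at most $T$ and $b\in\{0,\ldots,T\}^d$, then $FG$ and $F(x+b)$ are integer-valued of size $O_d(T)$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) holds because $f_\nu$ is the iterated difference $(\Delta^\nu F)(0)$. In (b), the values of $F$ and $G$ on $\{0,\ldots,2T\}^d$ are algebraic integers with conjugates bounded by $e^T4^{dT}$, so (a) applies.
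\end{proof}

\begin{lemma}\label{lem:binomial}
Let $A\in\N$. Put $C_\infty=8^A$ and $C_p=|\lcm(1,\ldots,A)|_p^{-1}$. For every place $v$ of $\Q$, every $t\in\C_v$, and $0\leq j<A$,
$$\Bigl|\binom tj\Bigr|_v\leq C_v\max\Bigl(1,\Bigl|\binom tA\Bigr|_v\Bigr).$$
Moreover $\sum_v\log C_v=O(A)$.
\end{lemma}
\begin{proof}
Let $v=\infty$. If $|t|\leq2A$, then $|\binom tj|\leq\binom{2A+j}{j}\leq8^A$. If $|t|>2A$, then $|\binom tj|$ increases with $j$ for $j\leq A$.

Let $v=p$. The polynomial $\binom tj$ is a $\Z$-linear combination of the Lagrange polynomials
$$L_i(t)=\prod_{\substack{0\leq k<A\\k\neq i}}\frac{t-k}{i-k}=\pm A\binom{A-1}{i}\frac{\binom tA}{t-i},\qquad0\leq i<A.$$
If $|t-i|_p\geq1/C_p$, the second expression gives $|L_i(t)|_p\leq C_p|\binom tA|_p$. Otherwise $|t-k|_p=|i-k|_p$ for every $k$ in the product, and $|L_i(t)|_p=1$. The last assertion is Chebyshev's bound.
\end{proof}

\subsection{A zero estimate}
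We first recall some facts on heights of cycles. For $A\in\N$, the map $x\mapsto(\binom{x_1}{A},\ldots,\binom{x_d}{A})$ extends to a finite morphism $\pi:\bP^d\to\bP^d$. Give $\cO(1)$ its canonical adelic metric, defined by the maximum of the coordinates, and give $\scrL=\pi^*\cO(1)\cong\cO(A)$ the pulled-back metric, which is semipositive. For a cycle $Y$ on $\bP^d_{\Qbar}$, let $\deg_A(Y)$ and $h_A(Y)$ be its degree and height with respect to $\scrL$. The height is not divided by the degree, so both are additive in $Y$. A polynomial $G\in K[x]$ of degree at most $kA$ defines a section of $\scrL^{\otimes k}$, with norms
$$\|G\|_v=\sup_{x\in\C_v^d}\frac{|G(x)|_v}{\max\bigl(1,|\binom{x_1}{A}|_v,\ldots,|\binom{x_d}{A}|_v\bigr)^k}.$$
The following facts are standard; see \cite{Zha95}, \cite[Chapter~1]{BPS14}, or \cite[Section~4]{MS19}. The first comes from the projection formula and the properties of the canonical height on $\bP^d$. The second is the arithmetic B\'ezout inequality.
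\begin{itemize}
\item[(H1)] We have $\deg_A(\bP^d)=A^d$ and $h_A(\bP^d)=0$. Every irreducible subvariety $Y$ has $\deg_A(Y)\geq A^{\dim Y}$ and $h_A(Y)\geq0$. For a point $y$, $h_A(y)=h(\pi(y))$.
\item[(H2)] If $Y$ is irreducible of positive dimension and the section $G$ of $\scrL^{\otimes k}$ does not vanish on $Y$, then the effective cycle $Y'=Y\cdot\operatorname{div}(G)$ satisfies
$$\deg_A(Y')=k\deg_A(Y),\qquad h_A(Y')\leq k\,h_A(Y)+\deg_A(Y)\sum_v\omega_v\log\|G\|_v.$$
\end{itemize}

In the next result the number of points is a small fraction of the number of coefficients of $F$. It is the bound on the coefficients that prevents vanishing.

\begin{proposition}\label{prop:zero}
Fix $\xi\in K^d$ such that $1,\xi_1,\ldots,\xi_d$ are linearly independent over $\Q$, and fix $C\geq1$ and $\epsilon\in(0,1)$. Let $N$ be large. Then for every nonzero integer-valued polynomial $F$ of size at most $CN$, there is $b\in\Z^d\cap[0,\epsilon N]^d$ with $F(\xi+b)\neq0$.
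\end{proposition}
\begin{proof}
Suppose not. Put $A=\lfloor CN\rfloor+1$ and $T=\lfloor\epsilon N/d\rfloor$. For $0\leq k\leq d$ let $\mathcal B_k=\{0,\ldots,kT\}^d$ and
$$X_k=\{x\in\bA^d_{\Qbar}:\ F(x+b)=0\text{ for all }b\in\mathcal B_k\}.$$
Then $\bA^d\neq X_0\supseteq\cdots\supseteq X_d\ni\xi$. Let $e_k$ be the largest dimension of a component of $X_k$ that meets $\xi+\Z^d$. Since $d-1\geq e_0\geq\cdots\geq e_d\geq0$, there is $k<d$ with $e_k=e_{k+1}=:e$. Choose a component $Z$ of $X_{k+1}$ of dimension $e$ that meets $\xi+\Z^d$, and let
$$\mathcal Z=\{Z+b:\ b\in\mathcal B_1\}.$$
Each member of $\mathcal Z$ lies in $X_k$, meets $\xi+\Z^d$, and has dimension $e_k$. It is therefore a component of $X_k$.

\emph{Step 1: upper bounds.} We regard each $G=F(x+b)$, $b\in\mathcal B_k$, as a section of $\scrL^{\otimes d}$. It has degree less than $A$ and size $O(N)$. By Lemma~\ref{lem:binomial}, there is a positive $H=O(N)$ with $\sum_v\omega_v\log\|G\|_v\leq H$ for all these $G$.

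Define finite sets $\mathcal C_j$ of irreducible subvarieties of codimension $j$, starting from $\mathcal C_0=\{\bP^d\}$. For each $Y\in\mathcal C_j$ with $Y\cap\bA^d\not\subseteq X_k$, choose one of the sections $G$ not vanishing on $Y$, and put the components of $Y\cdot\operatorname{div}(G)$ into $\mathcal C_{j+1}$. By (H1), (H2), and induction,
$$\sum_{Y\in\mathcal C_j}\deg_A(Y)\leq d^jA^d,\qquad\sum_{Y\in\mathcal C_j}h_A(Y)\leq jd^{j-1}A^dH.$$
Let $W\in\mathcal Z$ have closure $\overline W$ in $\bP^d$. If $\overline W\subseteq Y\in\mathcal C_j$ with $j<d-e$, then $Y\cap\bA^d\not\subseteq X_k$, because $W$ is a component of $X_k$. Thus $\overline W$ lies in a member of $\mathcal C_{j+1}$. It follows that $\overline W\in\mathcal C_{d-e}$, and hence
\begin{equation}\label{eq:bezout}
|\mathcal Z|\ll N^{d-e},\qquad\sum_{W\in\mathcal Z}h_A(\overline W)\ll N^{d+1}.
\end{equation}

\emph{Step 2: $Z$ is an affine subspace.} Let $V\subseteq\Q^d$ be spanned by the vectors $b-b'$ with $b,b'\in\mathcal B_1$ and $Z+b=Z+b'$. The stabilizer of $Z$ is a Zariski closed subgroup, so it contains $V\otimes\Qbar$. In particular $\dim V\leq e$. Choose $d-\dim V$ standard basis vectors spanning a complement of $V$. The elements of $\mathcal B_1$ in their span give distinct translates of $Z$, so $|\mathcal Z|\geq(T+1)^{d-\dim V}$. For large $N$, \eqref{eq:bezout} forces $\dim V=e$. Thus every $W\in\mathcal Z$ is a coset of $V\otimes\Qbar$, and
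\begin{equation}\label{eq:many}
|\mathcal Z|\gg N^{d-e}.
\end{equation}

\emph{Step 3: all points of these cosets have large height.} Since $e<d$, Cramer's rule gives a nonzero linear form $\lambda$ that vanishes on $V$ and has integer coefficients of modulus $O(N^d)$. The number $\lambda(\xi)$ is irrational, so $\gamma=\tau\lambda(\xi)-\lambda(\xi)\neq0$ for some $\tau\in\Gal(K/\Q)$. As $h(\gamma)=O(\log N)$, the number $\gamma$ is a unit at all but $O(1)$ places of $S_\tau(N)$. At each place where it is a unit, $\lambda(\xi)^p-\lambda(\xi)\equiv\gamma\not\equiv0$, so $\lambda(\xi)$ is not congruent to a rational integer.

Let $y\in W(\Qbar)$ with $W\in\mathcal Z$, and extend such a place $v$ to $\Qbar$ in any way. Since $\lambda(y)\in\lambda(\xi)+\Z$, some coordinate $y_j$ satisfies $|y_j-l|_v\geq1$ for all $l\in\Z$. Then $|\binom{y_j}{A}|_v\geq|A!|_v^{-1}\geq p^{A/p-1}$. By \eqref{eq:chebotarev},
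$$h(\pi(y))\geq\theta A\log N-O(N)\gg N\log N.$$

\emph{Step 4: conclusion.} Choose $e$ coordinates that map $W$ isomorphically onto $\bA^e$. Cut $\overline W$ successively by the corresponding sections $\binom{x_j}{A}$ of $\scrL$, whose norms are at most $1$. This produces $A^e$ distinct points of $W$, and by (H2) the sum of their heights is at most $h_A(\overline W)$. So $h_A(\overline W)\gg N^{e+1}\log N$ by Step 3. Together with \eqref{eq:many}, this gives $\sum_Wh_A(\overline W)\gg N^{d+1}\log N$, contradicting \eqref{eq:bezout} for large $N$.
\end{proof}

\subsection{A $p$-adic estimate}
Let $\xi\in K^d$ and $\sigma\in\Gal(K/\Q)$ satisfy $\sigma\xi\neq\xi$. Put $w=\xi-\sigma^{-1}\xi$, and number the coordinates so that $w_1\neq0$. Take new variables $z=(z_1,\ldots,z_d)$ and set
$$y_1=w_1z_1+\cdots+w_dz_d,\qquad y_j=z_j\quad(2\leq j\leq d).$$
To $F=\sum f_\nu\binom x\nu$ we attach the linear functional $\phi_F$ on power series in $z$ given by $\phi_F(\sum g_\nu z^\nu)=\sum f_\nu g_\nu$. Thus
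\begin{equation}\label{eq:functional}
F(x)=\phi_F\Bigl(\prod_{j=1}^d(1+z_j)^{x_j}\Bigr).
\end{equation}

\begin{proposition}\label{prop:padic}
Let $D,k\in\N$, and let $F$ be integer-valued of degree at most $D$. Suppose that
\begin{equation}\label{eq:conditions}
\phi_F(y^\mu)=0\quad\text{for all $\mu\in\N_0^d$ with $|\mu|\leq D$ and $\mu_1>D-k$.}
\end{equation}
Let $v$ be a place with Frobenius element $\sigma$ above an odd unramified prime $p>\sqrt D$. Assume that $\xi$ and $w$ are integral at $v$ and that $w_1$ is a unit at $v$. Then
$$\ord_vF(\xi+b)\geq-\frac{D-k/2}{p}\qquad\text{for all }b\in\Z^d.$$
\end{proposition}

Note that \eqref{eq:conditions} consists of at most $k^d$ linear conditions, and that they do not involve $v$.

\begin{proof}
Put $x=\xi+b$. We compute in $K_v[z]/\fm^{p^2}$, where $\fm=(z_1,\ldots,z_d)$, and we call an element integral if its coefficients lie in $\cO_v$. Since $D<p^2$, the functional $\phi_F$ is defined on this ring. Let
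$$\ell(t)=\sum_{\substack{1\leq n<p^2\\p\nmid n}}\frac{(-1)^{n-1}t^n}{n}\in\Z_p[t],\qquad\text{so that}\qquad\log(1+t)\equiv\ell(t)+\frac{\ell(t^p)}p\bmod t^{p^2}.$$
Put $H=\sum_jx_j\ell(z_j)$ and $J=H^p-\sum_jx_j\ell(z_j^p)$. Then
$$E:=\prod_j(1+z_j)^{x_j}=\exp\Bigl(H+\frac{H^p}p\Bigr)\exp\Bigl(-\frac Jp\Bigr).$$
The Artin--Hasse series $\exp(\sum_{i\geq0}t^{p^i}/p^i)$ lies in $\Z_p[[t]]$, and $H^{p^2}=0$. So the first factor is integral.

The element $J$ is integral and lies in $\fm^p$. Modulo $p$ we have
$$J\equiv\sum_j(x_j^p-x_j)\ell(z_j^p),\qquad x_j^p-x_j\equiv\sigma\xi_j-\xi_j=\sigma w_j\equiv w_j^p.$$
Since $\sum_jw_j^pz_j^p\equiv y_1^p$, we can write $J=y_1^p+J_2+pJ_1$ with integral $J_2\in\fm^{2p}$ and $J_1\in\fm^p$. As $J_1^p=0$, the element $\exp(-J_1)$ is integral. Therefore
\begin{equation}\label{eq:expansion}
E=I\sum_{i=0}^{p-1}\frac{(-1)^i}{i!\,p^i}\,(y_1^p+J_2)^i
\end{equation}
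with $I$ integral.

We have $\cO_v[z]=\cO_v[y]$. Give $y^\mu$ the weight $|\mu|+\mu_1$. Every monomial of $y_1^p+J_2$ has weight at least $2p$. By \eqref{eq:expansion}, the coefficient of $y^\mu$ in $E$ has valuation at least $-(|\mu|+\mu_1)/(2p)$. Now $\phi_F(y^\mu)\in\cO_v$, and it vanishes unless $|\mu|\leq D$ and $\mu_1\leq D-k$. The result follows from \eqref{eq:functional}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Until the end of the proof of Theorem~\ref{thm:uniform}, we fix $\alpha_1,\ldots,\alpha_r$ and $\sigma$ as in that theorem, with $r\geq1$, and a Galois number field $K$ containing the $\alpha_i$. The subgroup of $K/\Q$ generated by the $\alpha_i$ is free of some rank $d\geq1$. Lift a basis to $\xi=(\xi_1,\ldots,\xi_d)\in K^d$. Then $1,\xi_1,\ldots,\xi_d$ are linearly independent over $\Q$, $\sigma\xi\neq\xi$, and
$$\alpha_i=\lambda_i(\xi)+\rho_i,$$
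where $\rho_i\in\Q$ and $\lambda_i$ is a nonzero linear form with integer coefficients. Let $|\lambda_i|$ be the sum of the moduli of its coefficients. We order the $\alpha_i$ so that $|\lambda_1|\leq\cdots\leq|\lambda_r|$.

Let $q$ be a common denominator of the $\rho_i$, and write $[t]_n=q^{2n}(t)_n/n!$. Then
\begin{equation}\label{eq:rational}
[t]_n\in\Z\quad\text{and}\quad|[t]_n|\leq q^{2n}2^{|t|+n+1}\qquad\text{for }t\in q^{-1}\Z.
\end{equation}
Indeed, $(t)_n/n!=\binom{t+n-1}{n}\in\Z_p$ for $p\nmid q$. For $p\mid q$ we use $q^n(t)_n\in\Z$ and $\ord_p(n!)\leq n$. Define
$$B_i(x)=[\lambda_i(x)+\rho_i]_N.$$
By Lemma~\ref{lem:size}(a), $B_i$ is integer-valued of size $O(N)$. It has degree $N$ and vanishes simply on $N$ parallel hyperplanes.

\begin{lemma}\label{lem:hyperplanes}
There is $\delta\in(0,1)$ such that, for large $N$ and every $i$, there are at least $\delta N$ hyperplanes on which $B_i$ vanishes and no $B_j$ with $j>i$ vanishes identically.
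\end{lemma}
\begin{proof}
Choose $\delta\in(0,1/4)$ such that $t(1-2\delta)>1$ whenever $\lambda_j=t\lambda_i$ with $t>1$. Consider the hyperplanes $\lambda_i+\rho_i+k=0$ with $(1-2\delta)N\leq k<N$. If $B_j$ vanishes on one of them for some $j>i$, then
$$\lambda_j=t\lambda_i\quad\text{and}\quad k'=t(\rho_i+k)-\rho_j$$
for some $t$ with $|t|\geq1$ and some integer $k'\in[0,N)$. If $t=1$, then $\alpha_i-\alpha_j\in\Z$. For large $N$, the case $t<0$ gives $k'<0$ and the case $t>1$ gives $k'\geq N$. Each case is impossible.
\end{proof}

\begin{theorem}\label{thm:key}
Let $\delta\in(0,1)$ and $\Gamma\in\N$. There is $m\in\N$, depending only on $\delta$, $\Gamma$, $d$, and $[K:\Q]$, with the following property. Fix $C\geq1$ and $\epsilon\in(0,1)$, and let $N$ be large. Let $M_0,\ldots,M_m$ be nonzero integer-valued polynomials of size at most $CN$ such that:
\begin{itemize}
\item[(i)] there are at least $\delta N$ hyperplanes along each of which the order of vanishing of $M_j$ increases strictly with $j$;
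\item[(ii)] one of the $M_j$ of largest degree is a monomial in $B_1,\ldots,B_r$.
\end{itemize}
Then there is $b\in\Z^d\cap[0,\epsilon N]^d$ with
$$h([M_0(\xi+b):\cdots:M_m(\xi+b)])\geq\Gamma N\log N.$$
\end{theorem}
\begin{proof}
Put $k_0=6[K:\Q](\Gamma+2)$, so that $\theta k_0/2=\Gamma+2$, and choose $m$ with
$$m\delta^d/d!\geq2[K:\Q]k_0^d.$$
Let $D_0=\max_j\deg M_j$, $D=D_0+N$, and $k=k_0N$. We look for
$$F=\sum_{j=0}^mP_jM_j,\qquad P_j=\sum_{|\nu|<\delta N}u_{j,\nu}\binom x\nu,\qquad u_{j,\nu}\in\Z,$$
satisfying \eqref{eq:conditions}. There are at least $m(\delta N)^d/d!$ unknowns. Written in an integral basis of $K$, the conditions become at most $[K:\Q]k^d$ linear equations over $\Q$. This is at most half the number of unknowns.

The polynomials $\binom x\nu M_j$ have size $O(N)$ by Lemma~\ref{lem:size}. For $|\mu|\leq D$, the coefficients of $y^\mu$ as a polynomial in $z$ have conjugates and a common denominator bounded by $e^{O(N)}$. So the equations can be written with integer coefficients bounded by $e^{O(N)}$. Siegel's lemma \cite[Section~2.9]{BG06} gives a nonzero solution with $|u_{j,\nu}|\leq e^{O(N)}$. Then $F$ is integer-valued of size $O(N)$ and degree at most $D$.

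We claim that $F\neq0$. Otherwise, let $j$ be least with $P_j\neq0$. By (i), $P_j$ vanishes on at least $\delta N$ hyperplanes, which is impossible since $\deg P_j<\delta N$. Proposition~\ref{prop:zero} now gives $b\in\Z^d\cap[0,\epsilon N]^d$ such that $F(x)\neq0$ at $x=\xi+b$. Put $\|M\|_v=\max_j|M_j(x)|_v$. By the product formula,
\begin{equation}\label{eq:product}
h([M_0(x):\cdots:M_m(x)])=\sum_v\omega_v\log\frac{\|M\|_v}{|F(x)|_v}.
\end{equation}

At an archimedean place, $|x_i|_v=O(N)$, so $|F(x)|_v\leq e^{O(N)}\|M\|_v$. At a finite place,
$$|F(x)|_v\leq\max(1,|\xi_1|_v,\ldots,|\xi_d|_v)^N\,|N!|_v^{-1}\,\|M\|_v,$$
because $\nu_1!\cdots\nu_d!$ divides $N!$ when $|\nu|\leq N$. Hence the places outside $S_\sigma(N)$ contribute at least $-N\log N-O(N)$ to \eqref{eq:product}.

Let $v\in S_\sigma(N)$. Since $B_i(x)=[\alpha_i+\lambda_i(b)]_N$, Lemma~\ref{lem:valuation}(a) gives $|B_i(x)|_v=|N!|_v^{-1}\geq p^{N/p-1}$. The monomial in (ii) has $D_0/N\leq C$ factors, so $\|M\|_v\geq p^{D_0/p-C}$. For large $N$ we have $p^2>N^{4/3}>D$, and the other assumptions of Proposition~\ref{prop:padic} hold at $v$ too. Therefore
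$$\log\frac{\|M\|_v}{|F(x)|_v}\geq\Bigl(\frac k2-N\Bigr)\frac{\log p}p-C\log p.$$
By \eqref{eq:chebotarev}, these places contribute at least $(\Gamma+2-\theta)N\log N-O(N)$. The sum in \eqref{eq:product} is thus at least $(\Gamma+1-\theta)N\log N-O(N)$. Since $\theta<1$, this exceeds $\Gamma N\log N$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
We write $N$ for $n$. Take $\delta$ from Lemma~\ref{lem:hyperplanes}, and take $m$ from Theorem~\ref{thm:key} with $\Gamma=3r+2$. Put
$$T=3^r(r+1),\qquad\epsilon=\Bigl(3mT\sum_{i=1}^r|\lambda_i|\Bigr)^{-1}.$$
These constants do not depend on the $c_i$. Let $\|c\|=\max_{1\leq i\leq r}|c_i|$ and $U=\prod_{i=1}^rB_i^{c_i}$. We first prove that
\begin{equation}\label{eq:U}
h(U(\xi))\geq\frac{\|c\|}{mT}\,N\log N
\end{equation}
for all $N$ beyond a threshold independent of the $c_i$. We may assume that $\|c\|>0$.

Let $i$ be the least index in $\{1,\ldots,r\}$ with $|c_i|\geq3^{i-r}\|c\|$. Then $\sum_{1\leq l<i}|c_l|\leq|c_i|/2$. Replacing $U$ by $U^{-1}$ if necessary, we may assume that $c_i>0$. Along each hyperplane that Lemma~\ref{lem:hyperplanes} provides for this $i$, the order of $U$ is at least $c_i/2\geq3^{-r}\|c\|$. Put $t_l=Tc_l/\|c\|$ and
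$$M_j=\prod_{l=1}^rB_l^{\lfloor jt_l\rfloor+mT},\qquad0\leq j\leq m.$$
The exponents lie in $[0,2mT]$, so the $M_j$ are integer-valued of size $O(N)$, uniformly in the $c_l$. Along each of our hyperplanes, the order of $M_{j+1}/M_j$ is at least $3^{-r}T-r=1$. So Theorem~\ref{thm:key} applies. Let $x=\xi+b$ be the point it provides.

For every place $v$ and $0\leq j\leq m$,
$$\sum_{l=1}^r\lfloor jt_l\rfloor\log|B_l(x)|_v\leq\frac{mT}{\|c\|}\log^+|U(x)|_v+\sum_{l=1}^r\log^+|B_l(x)^{-1}|_v.$$
Also $h(B_l(x))\leq2N\log N+O(N)\leq3N\log N$. The common factor $(B_1\cdots B_r)^{mT}$ does not affect the projective point $[M_0(x):\cdots:M_m(x)]$. Summing over $v$, we obtain
$$(3r+2)N\log N\leq\frac{mT}{\|c\|}\,h(U(x))+3rN\log N,$$
that is,
\begin{equation}\label{eq:Ux}
h(U(x))\geq\frac{2\|c\|}{mT}\,N\log N.
\end{equation}

The quotient $B_l(x)/B_l(\xi)=(\alpha_l+\lambda_l(b))_N/(\alpha_l)_N$ telescopes. It is a product of $|\lambda_l(b)|\leq|\lambda_l|\epsilon N$ factors of the form
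$$\Bigl(\frac{\alpha_l+N+k}{\alpha_l+k}\Bigr)^{\pm1},\qquad k\in\Z,\quad k=O(N),$$
each of height at most $3\log N$. By the choice of $\epsilon$,
$$h\bigl(U(x)/U(\xi)\bigr)\leq\frac{\|c\|}{mT}\,N\log N.$$
Together with \eqref{eq:Ux}, this proves \eqref{eq:U}.

Now let $P=N!^{c_0}\prod_{i=1}^r(\alpha_i)_N^{c_i}$ and $e=c_0+\cdots+c_r$. Since $P=N!^eq^{-2N(e-c_0)}U(\xi)$, we deduce from \eqref{eq:U} that
\begin{equation}\label{eq:first}
h(P)\geq\Bigl(\frac{\|c\|}{mT}-|e|\Bigr)N\log N-O(\|c\|N).
\end{equation}
At each archimedean place, $\log|(\alpha_i)_N/N!|_v=O(\log N)$. Applying \eqref{eq:liouville} to these places gives
\begin{equation}\label{eq:second}
h(P)\geq|e|N\log N-O\bigl((|e|+\|c\|)N\bigr).
\end{equation}
Adding twice \eqref{eq:second} to \eqref{eq:first} yields $h(P)\gg(\|c\|+|e|)N\log N$ for large $N$, uniformly in the $c_i$. As $|c_0|\leq|e|+r\|c\|$, the theorem follows.
\end{proof}

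\begin{proof}[Proof of Theorem~\ref{thm:main}]
We return to the notation of \eqref{eq:normal}, and take a Galois number field $K$ containing all the data. We have $h(Q(n))=(\deg Q)\log n+O(1)$. This proves (a), and it allows us to assume $Q=1$ in (b) and (c). The bound $h(a_n)=O(n\log n)$ is clear.

By \eqref{eq:rational}, $h((\alpha)_n/n!)=O(n)$ for each rational parameter $\alpha$. If $c_0$ is the sum of the exponents of the rational parameters, then
\begin{equation}\label{eq:reduce}
h(a_n)=h\Bigl(n!^{c_0}\prod_{\alpha_i\notin\Q}(\alpha_i)_n^{c_i}\Bigr)+O(n).
\end{equation}
This gives the upper bound in (b). It also proves (c) when all the parameters are rational.

Suppose that some parameter is irrational. If some $\sigma$ fixes no irrational parameter, then (c) follows from \eqref{eq:reduce} and Theorem~\ref{thm:uniform}. Otherwise, since the sequence is not exceptional, $\chi(\tau)\neq0$ for some $\tau$. By Lemma~\ref{lem:valuation}, $\ord_va_n=\chi(\tau)n/p+O(1)$ for $v\in S_\tau(n)$. Then \eqref{eq:liouville} and \eqref{eq:chebotarev} give $h(a_n)\geq\theta n\log n-O(n)$. This completes the proof of (c).

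It remains to prove the lower bound in (b), where we use primes in a progression as in \cite{NPSW22}. If $s=0$, then $h(a_n)=nh(\zeta)$ with $h(\zeta)>0$. Otherwise $s\geq2$, and we may assume that $0<\alpha_1<\alpha_2<\cdots<\alpha_s\leq1$. Let $q$ be a common denominator of the parameters and let $p\equiv1\pmod q$ be prime. The least $k\geq0$ with $p\mid\alpha_i+k$ is $\alpha_i(p-1)$. So if
$$n/\alpha_2\leq p-1<n/\alpha_1,$$
then $p$ divides $(\alpha_1)_n$ and no other $(\alpha_i)_n$. For large $n$, the number $\zeta$ is a unit above these primes. Hence $h(a_n)\geq\sum\log p\gg n$, the sum being over these primes, by the prime number theorem for the fixed modulus $q$. All the estimates used are effective.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (a), we compute the expression \eqref{eq:normal}. In cases (b) and (c) of Theorem~\ref{thm:main}, the equality $h(a_n)=h(t)$ bounds $n$ effectively. In case (a) of that theorem, the equation $a_n=t$ becomes a polynomial equation in $n$ on each residue class modulo the order of $\zeta$.

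For (b), the sequence is not exceptional by Remark~\ref{rem:exceptional}. If a root of $f$ were congruent modulo $\Z$ to a root of $g$, then an integer translate of $f$ would divide $g$, which is excluded. So there is an irrational parameter, and $h(a_n)\gg n\log n$. Since $\deg f=\deg g$, we have $\log|a_n|=O(n)$. The logarithms of the moduli of the reduced numerator and denominator are therefore both $h(a_n)+O(n)$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclude}

Theorem~\ref{thm:key} is not confined to products. It also applies to partial sums of a rational function $R$, which are the coefficients of the D-finite series $z(1-z)^{-1}\sum R(n)z^n$. An example is $\sum_{k<n}1/f(k)$, with $f\in\Q[x]$ irreducible of degree at least two.

\begin{proposition}\label{prop:sums}
Let $R\in\Qbar(x)$ have finite poles $-\alpha_1,\ldots,-\alpha_r$, where $r\geq1$ and the $\alpha_i$ are as in Theorem~\ref{thm:uniform}. Then $h(\sum_{k=0}^{n-1}R(k))\asymp n\log n$ for all large $n$, with effective constants.
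\end{proposition}
\begin{proof}
The upper bound is clear. We use the notation of \S\ref{sec:proof} with $N=n$, taking $K$ to contain the coefficients of $R$. The polynomial part of $R$ changes the height by $O(\log N)$. After scaling, we may thus assume that $R(t)=\sum_{i}\sum_{j=1}^J\gamma_{ij}(t+\alpha_i)^{-j}$ with $\gamma_{ij}\in\cO_K$. Our sum is $S(\xi)$, where
$$S(x)=\sum_{k=0}^{N-1}\sum_{i,j}\gamma_{ij}(\lambda_i(x)+\rho_i+k)^{-j}.$$
Put $\Lambda=\lcm(1,\ldots,N)$, $B=(B_1\cdots B_r)^J$, and $G=\Lambda^JBS$. We have
$$\frac{[t]_N}{t+k}=q^2\,[t]_k\,[t+k+1]_{N-1-k}\int_0^1u^k(1-u)^{N-1-k}\,du,$$
and $\Lambda$ times the integral is an integer. Hence $G$ is integer-valued of size $O(N)$, and $\deg G<\deg B$. By Lemma~\ref{lem:hyperplanes} with $i=1$, the function $S$ has a pole along at least $\delta N$ hyperplanes.

We can therefore apply Theorem~\ref{thm:key} with $\Gamma=1$ and $M_j=G^{m-j}B^j$. It gives $b\in\Z^d\cap[0,\epsilon N]^d$ with $h(S(\xi+b))\geq m^{-1}N\log N-O(N)$. The difference $S(\xi+b)-S(\xi)$ telescopes to a sum of $O(\epsilon N)$ terms of height $O(\log N)$, with constants independent of $\epsilon$. A sufficiently small $\epsilon$ gives the result.
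\end{proof}

Our method does not reach exceptional sequences. At a place whose Frobenius element fixes $\alpha_i$, the value $B_i(\xi+b)$ is integral, and the lower bound for $\|M\|_v$ in the proof of Theorem~\ref{thm:key} is lost. An exceptional sequence is given by
$$R(x)=\frac{(x^2-2)(x^2-3)(x^2-6)}{(x^2-8)(x^2-12)(x^2-24)}.$$
For this example, \cite[Theorem~1]{KKLSSW25} gives $h(a_n)\gg n$.

\begin{question}
Does Theorem~\ref{thm:main}(c) hold for exceptional sequences?
\end{question}

An effective positive answer would settle the membership problem for all hypergeometric sequences.

Finally, consider a recurrence $p_\ell(n)a_{n+\ell}+\cdots+p_0(n)a_n=0$ of any order, where $p_0p_\ell$ has no root in $\N_0$. The Casoratian of a basis of solutions is hypergeometric, with $R=\pm p_0/p_\ell$. When Theorem~\ref{thm:main}(c) applies to it, it follows that for every large $n$ one of the basis solutions has $\max_{0\leq j<\ell}h(a_{n+j})\gg n\log n$. We cannot prove such a bound for a prescribed solution. This suggests the following strong form of \cite[Question~4.3]{BNZ23}.

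\begin{question}
Let $\sum a_nz^n\in\Qbar[[z]]$ be D-finite. Is there $\ell\in\N$ such that, as $n\to\infty$, the quantity $1+\max_{0\leq j<\ell}h(a_{n+j})$ has exactly one of the orders of magnitude $1$, $\log n$, $n$, and $n\log n$?
\end{question}

\end{document}
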